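\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sz}{size}
\DeclareMathOperator{\slk}{slack}

\begin{document}

\title{Horofunction Boundaries of Two-Generator Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a two-generator nilpotent group of any class, with any finite generating set, has countable horofunction boundary if and only if it is virtually abelian. This proves a conjecture of Bodart and Tashiro for these groups. We obtain the same conclusion for nilpotent abelian-by-cyclic groups, and for all finitely generated nilpotent groups when the generating set is in general position. We also show that a two-generator nilpotent group which is neither virtually abelian nor filiform has a continuum of Busemann points in every Cayley graph.
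\end{abstract}
\maketitle

\section{Introduction}

The horofunction boundary, introduced by Gromov \cite{Gromov}, compactifies any Cayley graph. It depends on exact word lengths, and so few of its properties are known to survive a change of generators. Finiteness is one of them: the boundary of an infinite group is finite precisely when the group is virtually cyclic \cite{TY,RY,BRY}. This paper is concerned with countability.

Let $G$ be a group with a finite symmetric generating set $S$, and write $|g|$ for word length. Each $u\in G$ defines a function
\[h_u\colon G\to\Z,\qquad h_u(g)=|ug|-|u|.\]
The \emph{horofunction boundary} $\partial(G,S)$ consists of the pointwise limits of these functions that are not themselves of the form $h_u$. A \emph{geodesic ray} is an infinite word $\rho$ whose prefixes $\rho(n)$ are all geodesic. It determines the \emph{Busemann point}
\[\beta_\rho(g)=\lim_{n\to\infty}\left(|g^{-1}\rho(n)|-n\right),\]
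which is an element of $\partial(G,S)$.

The boundaries of abelian groups were described by Rieffel \cite{Rieffel} and Develin \cite{Develin}. For nilpotent groups, Walsh \cite{Walsh} found finite orbits in the boundary, and Bader and Finkelshtein \cite{BF} studied the Heisenberg group. Bodart and Tashiro \cite{BT} proved that the three-dimensional Heisenberg group has uncountable boundary for every generating set. They also proved that the free nilpotent group of rank $2$ and class $3$, with its standard generators, has a continuum of Busemann points. They conjecture that $\partial(G,S)$ is countable if and only if $G$ is virtually abelian \cite[Conjecture 1(a)]{BT}.

We prove this conjecture for two families of nilpotent groups, with no restriction on the class or on the generating set. Write $b_1(G)$ for the torsion-free rank of the abelianization of $G$.

\begin{theoremalpha}[See Theorem \ref{thm:main}]\label{A}
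Let $G$ be a finitely generated nilpotent group. Suppose that $b_1(G)\le2$, as happens if $G$ can be generated by two elements, or that $G$ is abelian-by-cyclic. Let $S$ be any finite symmetric generating set. Then $\partial(G,S)$ is countable if $G$ is virtually abelian, and has the cardinality of the continuum otherwise.
\end{theoremalpha}

Let $H$ be a finitely generated nilpotent group with $b_1(H)=2$ that is not virtually abelian. We call $H$ \emph{filiform} if all its lower central factors after the first have torsion-free rank at most $1$, and \emph{wide} otherwise. In Section \ref{sec:busemann} we show that in the wide case there are already uncountably many Busemann points.

\begin{theoremalpha}[See Theorem \ref{thm:wide}]\label{B}
A finitely generated group with a wide nilpotent quotient has a continuum of Busemann points with respect to every finite symmetric generating set.
\end{theoremalpha}

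In particular the conjecture holds for free nilpotent groups of any rank and class at least $3$.

For a general nilpotent group $G$, let $P$ be the convex hull of the image of $S$ in $G^{\mathrm{ab}}\otimes\R$. We say that $S$ is \emph{in general position} if exactly two elements of $S$ map into each edge of $P$. Examples are the elementary matrices and their inverses in a unitriangular group over $\Z$, and any generating set consisting of $b_1(G)$ elements and their inverses. Section \ref{sec:general} treats these generating sets.

\begin{theoremalpha}[See Theorem \ref{thm:general}]\label{C}
If $G$ is a finitely generated nilpotent group that is not virtually abelian, and $S$ is in general position, then $\partial(G,S)$ has the cardinality of the continuum.
\end{theoremalpha}

Bodart and Tashiro raise the possibility that filiform groups, such as the Engel group, have only countably many Busemann points. Theorem \ref{thm:general} shows that a torsion-free filiform group of class at least $3$ has a continuum of them with respect to any generating pair.

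We do not settle the whole conjecture. In particular we do not treat all generating sets of all nilpotent groups with $b_1\ge3$, nor finite extensions of nilpotent groups.

All three proofs use words whose letters map into a single edge of $P$. Faces of $P$ are used to produce geodesics in the same way in \cite{Develin,Walsh,BT}. For Theorem \ref{B} we find one ray for each direction in the edge, as is done for the example in \cite{BT}. Our rays are not explicit: we obtain them by minimizing a cocycle, in the manner of Aubry--Mather theory. In the filiform case we construct a one-parameter family of horofunctions and measure the slope of each along a fixed cyclic subgroup. We do not compute this slope. We show instead that it passes from zero to a positive value and never jumps upwards, so that it takes a continuum of values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
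We use the same symbol for a word and the element it represents, and write $w(i)$ for the prefix of $w$ of length $i$. The boundary always has at most the cardinality of the continuum, so only lower bounds are at issue.

A geodesic ray $\rho'$ is \emph{dominated} by a geodesic ray $\rho$ if each $\rho'(m)$ lies on a geodesic from $1$ to some $\rho(n)$. The next lemma is essentially contained in \cite{Walsh} and \cite[Section 1]{BT}.

\begin{lemma}\label{lem:dominate}
Let $f\colon G\to H$ be a surjective homomorphism. Suppose that $(H,f(S))$ has a continuum of geodesic rays, none dominated by another. Then $(G,S)$ has a continuum of Busemann points.
\end{lemma}
\begin{proof}
Lift the rays letter by letter. Since $f$ does not increase length, the lifts are geodesic. If two lifts $\rho,\rho'$ have the same Busemann point then $\beta_\rho(\rho'(m))=-m$, so $|\rho'(m)^{-1}\rho(n)|=n-m$ for large $n$. Applying $f$ shows that $f(\rho')$ is dominated by $f(\rho)$.
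\end{proof}

\subsection{Polyhedral sets}
A subset of $\Z^k$ is \emph{polyhedral} if it is defined by a finite Boolean combination of integral linear inequalities and congruences. Suppose that $\Z^d$ is normal of finite index in $G$, with transversal $T$. Benson \cite{Benson} parametrizes a set of geodesic representatives for $G$ by finitely many polyhedral sets. On each of these the coset is constant, and the length and the $\Z^d$-coordinate are integral affine functions. He also shows that integral affine images of polyhedral sets are polyhedral. See Evetts \cite[Section 2]{Evetts} for the results in this form. It follows that
\[\Pi_t=\{(v,|vt|)\mid v\in\Z^d\}\subset\Z^{d+1}\]
is polyhedral for each $t\in T$. This gives the easier direction of the conjecture.

\begin{proposition}\label{prop:va}
If $G$ is virtually abelian then $\partial(G,S)$ is countable.
\end{proposition}
\begin{proof}
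Let $L_1,\dots,L_q$ be the linear forms used to define the sets $\Pi_t$, and let $M$ be a common multiple of the moduli used. Suppose that $h_{u_n}\to h$. After passing to a subsequence we have $u_n=v_nt$ with $t$ fixed, the vector $z_n=(v_n,|u_n|)$ is constant modulo $M$, and each $L_i(z_n)$ is constant or tends to $\pm\infty$. There are countably many possibilities for these data, and we claim that they determine $h$.

Given $g\in G$, write $tg=ct'$ with $c\in\Z^d$ and $t'\in T$. Then $h_{u_n}(g)=k$ if and only if $z_n+(c,k)\in\Pi_{t'}$. For large $n$ this condition depends only on the data above.
\end{proof}

\subsection{Nilpotent groups and horizontal paths}\label{sec:paths}
Let $G$ be finitely generated and nilpotent. Its torsion subgroup is finite, and the quotient by it is a cocompact lattice in a simply connected nilpotent Lie group $N$; see \cite[Chapter II]{Rag}. We identify $N$ with its Lie algebra $\fg$ and write $*$ for the group law. Let
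\[\fg=\fg_1\supset\fg_2\supset\dots\supset\fg_s\supset\fg_{s+1}=0\]
be the lower central series, with $\fg_s\ne0$. The group $G$ fails to be virtually abelian exactly when $s\ge2$, and we assume this unless stated otherwise.

Choose complements $\fg_i=V_i\oplus\fg_{i+1}$ and a Euclidean norm on $\fg$. Write $x_i$ for the $V_i$-component of $x\in\fg$, and put $\sz(x)=\max_i\|x_i\|^{1/i}$. Let $G_i$ be the preimage of $\fg_i$ in $G$. The $V_i$-component is a homomorphism from $G_i$ onto a lattice in $V_i$, with kernel $G_{i+1}$. We write $\bar g$ for the $V_1$-component of $g\in G$, and identify $V_1$ with $G^{\mathrm{ab}}\otimes\R$.

Let $\delta_\lambda$ be multiplication by $\lambda^i$ on $V_i$. For $\lambda\ge1$ put
\[x*_\lambda y=\delta_{1/\lambda}(\delta_\lambda x*\delta_\lambda y).\]
Composing $G\to\fg$ with $\delta_{1/\lambda}$ gives a homomorphism $\nu_\lambda\colon G\to(\fg,*_\lambda)$. The laws $*_\lambda$ are polynomial, and their coefficients converge, with error $O(1/\lambda)$, to those of a group law $*_\infty$. The Lie algebra of $N_\infty=(\fg,*_\infty)$ is the associated graded algebra of $\fg$, whose bracket we denote by $[\,,]_\infty$.

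A Lipschitz path in $N_\infty$ is \emph{horizontal} if its left logarithmic derivative, which we call its \emph{velocity}, lies in $V_1$ almost everywhere. Paths start at the identity unless we say otherwise. A word $w=s_1s_2\cdots$ and a scale $\lambda$ determine the horizontal path $\gamma_{w,\lambda}$ with velocity $\bar s_i$ on $[(i-1)/\lambda,i/\lambda]$. The following comparison is standard in the circle of ideas around Pansu's theorem \cite{Pansu,BLD}.

\begin{lemma}\label{lem:approx}
If $w$ has length at most $L\lambda$, then $\|\nu_\lambda(w(i))-\gamma_{w,\lambda}(i/\lambda)\|\le C/\lambda$ for all $i$, where $C$ depends on $L$ but not on $w$ or $\lambda$.
\end{lemma}
\begin{proof}
We have $\nu_\lambda(s_i)=\bar s_i/\lambda+O(\lambda^{-2})$. The $V_k$-component of $x*_\lambda y-x$ is a polynomial in $y$ and $x_1,\dots,x_{k-1}$ that vanishes at $y=0$. By induction on $k$, the $V_k$-components of the two sequences have increments $O(1/\lambda)$ which differ by $O(\lambda^{-2})$. Summing the increments completes the inductive step.
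\end{proof}

We say that words $w_n$ \emph{converge to $\gamma$ at scale $\lambda_n$} if $\lambda_n\to\infty$ and the paths $\gamma_{w_n,\lambda_n}$, together with their durations, converge uniformly to $\gamma$. The coordinates of a horizontal path are iterated integrals of its velocity. Hence, among paths of bounded velocity and duration, uniform convergence is equivalent to uniform convergence of the projections to $V_1$. In particular any sequence of words of length $O(\lambda_n)$ has a convergent subsequence. Moreover, for $A\subseteq S$ and any $\lambda_n\to\infty$, the limits of words over $A$ are exactly the horizontal paths with velocity in the convex hull of $\bar A$. Inserting boundedly many letters does not change a limit.

\subsection{Edges and slack}\label{sec:edges}
The polytope $P\subset V_1$ is centrally symmetric and has non-empty interior. Fix an edge $E$ of $P$. Choose a linear form $p$ with $p\le1$ on $P$ and with equality exactly on $E$, and write $p(g)=p(\bar g)$. Let
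\[A=\{s\in S\mid\bar s\in E\},\qquad \slk(g)=|g|-p(g).\]
Words over $A$ will be called \emph{positive}. Slack is non-negative and subadditive, and a geodesic word for $g$ has $O(\slk(g))$ letters outside $A$. Positive words are geodesic, and any other geodesic word for the same element is also positive.

Let $a,b\in A$ map to the two endpoints of $E$. We call $E$ \emph{non-commuting} if $[\bar a,\bar b]_\infty\ne0$. The edge directions at a vertex span $V_1$, so every vertex $\bar a$ with $[\bar a,V_1]_\infty\ne0$ lies on a non-commuting edge. Since the vertices span $V_1$ and $s\ge2$, such edges exist.

\begin{lemma}\label{lem:area}
If $E$ is non-commuting, there is $c>0$ such that
\[\slk(a^{n'}b^na^{-j})\ge cj-1\quad\text{whenever }1\le j\le n\le n'\le2n.\]
\end{lemma}
\begin{proof}
Compose the bracket with a linear form on $V_2$ to get an alternating form $\omega$ on $V_1$ with $\omega(\bar a,\bar b)=1$. For a word $w=s_1s_2\cdots$ put $\Omega(w)=\sum_{i<i'}\omega(\bar s_i,\bar s_{i'})$. By Lemma \ref{lem:approx}, the values of $\Omega$ on two words of length at most $4n$ representing the same element differ by $O(n)$. We have $\Omega(a^{n'}b^na^{-j})=(n'+j)n$.

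Let $w$ be a geodesic word for this element, and let $k\le2j$ be its slack. The terms of $\Omega(w)$ involving a letter outside $A$ contribute $O(kn)$. The remaining letters project to $\alpha_i\bar a+\beta_i\bar b$ with $\alpha_i,\beta_i\ge0$, where $\sum\alpha_i=n'-j+O(k)$ and $\sum\beta_i=n+O(k)$. They contribute at most $(\sum\alpha_i)(\sum\beta_i)$. Thus $(n'+j)n\le(n'-j)n+O((k+1)n)$, and so $j=O(k+1)$.
\end{proof}

\subsection{Graded Lie algebras with two generators}
We need a form of the computation behind Vergne's classification of graded filiform algebras \cite{Vergne}.

\begin{lemma}\label{lem:vergne}
Let $\bigoplus V_i$ be a real graded Lie algebra generated by a two-dimensional space $V_1$. Let $m\ge3$, and suppose that $\dim V_i=1$ for $2\le i<m$ and that $V_m\ne0$. Then there is a non-zero $e_1\in V_1$ with the following property. Given any $X\in V_1\setminus\R e_1$, put $e_{i+1}=[X,e_i]$ and $\zeta=[e_1,e_{m-1}]$. Then $e_i$ spans $V_i$ for $2\le i<m$, the vectors $e_m,\zeta$ span $V_m$, and
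\[[e_i,e_k]=0\quad(i+k<m),\qquad[e_i,e_{m-i}]=(-1)^{i-1}\zeta.\]
In particular $\zeta=0$ if $m$ is even.
\end{lemma}
\begin{proof}
If $m=3$ any non-zero $e_1$ will do. Otherwise choose $e_1\ne0$ with $[e_1,V_2]=0$. Let $j\le m-1$ be maximal such that $[e_1,V_i]=0$ for $2\le i<j$. Then $j\ge3$, and $e_i$ spans $V_i$ for $2\le i\le j$. The Jacobi identity gives
\begin{equation}\label{eq:jacobi}
[e_{i+1},e_k]+[e_i,e_{k+1}]=[X,[e_i,e_k]].
\end{equation}
Put $\zeta'=[e_1,e_j]$. By induction on $i$ we get $[e_i,e_k]=0$ for $i+k\le j$, and $[e_i,e_{j+1-i}]=(-1)^{i-1}\zeta'$. It remains to show that $j=m-1$.

If not, then $\zeta'$ is non-zero and spans $V_{j+1}$. Antisymmetry forces $j$ to be even, say $j=2r\ge4$. Since $e_1$ commutes with $e_2$ and $e_{j-1}$, it commutes with $\zeta'=-[e_2,e_{j-1}]$, and hence with $V_{j+1}$. Put $d_i=(-1)^{i-1}[e_i,e_{j+2-i}]$. Then $d_1=d_{r+1}=0$, while $d_i-d_{i+1}=[X,\zeta']$ by \eqref{eq:jacobi}. Therefore $[X,\zeta']=0$. It follows that $V_{j+2}=0$, which contradicts $j+2\le m$.
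\end{proof}

\section{Busemann points}\label{sec:busemann}

This section is devoted to the following result.

\begin{theorem}\label{thm:wide}
Let $G$ be a group with a finite symmetric generating set $S$. If $G$ has a wide nilpotent quotient, then $(G,S)$ has a continuum of Busemann points.
\end{theorem}

For each direction $X$ in a suitable edge of $P$, we define a cost on positive words which penalizes distance from the line $\R X$. The cost depends only on the element represented. We show that cheapest words stay near the line. Every geodesic to a point of a cheapest word then stays near the line too, and this separates the Busemann points belonging to different directions.

\subsection{Elements represented by positive words}
To compare costs we must be able to reach prescribed elements exactly. In this subsection $K$ is any torsion-free nilpotent group, possibly abelian, generated by a finite set $A$. We apply the notation of Section \ref{sec:paths} to $K$, and call words over $A$ positive. Let $\Sigma\subset N_\infty$ be the set of endpoints of horizontal paths with velocity in the convex hull of $\bar A$.

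We use the classical fact that any two elements of a subsemigroup of a nilpotent group have a common right multiple in that subsemigroup (see \cite{NT}). Consequently, every element of a nilpotent group has the form $u'u^{-1}$, where $u,u'$ are positive words in any given generating set.

\begin{lemma}\label{lem:absorb}
For each $R\ge1$ there is a positive word $U_R$ of length $O(R)$ such that $gU_R$ is represented by a positive word for every $g\in K$ with $\sz(g)\le R$.
\end{lemma}
\begin{proof}
Let $K^{(k)}$ be the $k$th term of the lower central series of $K$. We prove the statement for $g\in K^{(k)}$ by downward induction on $k$. The case $k=s+1$ is trivial.

Let $c$ range over the left-normed commutators of weight $k$ in elements of $A$, and their inverses. If $g\in K^{(k)}$ has size at most $R$, then modulo $K^{(k+1)}$ it is a product of the elements $c$ with non-negative exponents less than $(CR)^k$, for a constant $C$.

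Write each commutator word $c$ as $u'u^{-1}$, with $u,u'$ positive, in the free nilpotent group of class $s$ on $k$ variables. Substitute for the variables the $2^j$th powers of the corresponding letters of $A$. This gives positive words $u_{c,j},u'_{c,j}$ of length $O(2^j)$ with
\[u'_{c,j}\equiv c^{2^{jk}}u_{c,j}\pmod{K^{(k+1)}}.\]
Let $W$ be a concatenation of $2^k$ copies of $u_{c,j}$, for every $c$ and every $j\ge0$ with $2^j\le CR$. It has length $O(R)$. Expand the exponents of $g$ in base $2^k$, and replace the corresponding numbers of copies of $u_{c,j}$ by $u'_{c,j}$. We obtain a positive word $W'$ of length $O(R)$ such that $g'=W'^{-1}gW\in K^{(k+1)}$.

The images of $W'$, $g$ and $W$ under $\nu_R$ are bounded, so $\sz(g')=O(R)$. By induction there is a positive word $U'$ of length $O(R)$, independent of $g$, such that $g'U'$ is represented by a positive word. Since $gWU'=W'(g'U')$, we may take $U_R=WU'$.
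\end{proof}

\begin{lemma}\label{lem:interior}
Suppose that $g_n\in K$, that $\lambda_n\to\infty$, and that $\nu_{\lambda_n}(g_n)$ converges to an interior point $\xi$ of $\Sigma$. Then $g_n$ is represented by a positive word for all large $n$.
\end{lemma}
\begin{proof}
It suffices to show that every subsequence contains such a term. Fix a small $\varepsilon>0$ and let $W_n=U_{\varepsilon\lambda_n}$. Along a further subsequence, $\nu_{\lambda_n}(W_n)$ converges to an element $\xi'$ of size $O(\varepsilon)$. If $\varepsilon$ is small enough then $\xi*_\infty\xi'^{-1}\in\Sigma$, so this element is the limit of $\nu_{\lambda_n}(v_n)$ for some positive words $v_n$. Now $d_n=v_n^{-1}g_nW_n^{-1}$ has size $o(\lambda_n)$. By Lemma \ref{lem:absorb}, $g_n=v_n(d_nW_n)$ is eventually represented by a positive word.
\end{proof}

\subsection{The cost function}
We will construct a continuum of rays, none dominated by another. By Lemma \ref{lem:dominate} it is enough to do so in a quotient of $G$. We may therefore assume that $G$ is torsion-free nilpotent of class $m\ge3$, with $\dim V_1=\dim V_m=2$ and $\dim V_i=1$ for $1<i<m$. Let $e_1$ be given by Lemma \ref{lem:vergne}, applied to the graded algebra.

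Since $P$ is a centrally symmetric polygon, a closed half-plane bounded by $\R e_1$ contains an edge $E$ of $P$. At most one point of $E$ lies on $\R e_1$. Changing the sign of $e_1$ if necessary, we assume that any such point is a positive multiple of $e_1$. Let $p$ and $A$ be as in Section \ref{sec:edges}. The subgroup $K=\langle A\rangle$ has finite index in $G$, because $\bar A$ spans $V_1$.

Fix $X$ in the relative interior of $E$, and define $e_i$ and $\zeta$ as in Lemma \ref{lem:vergne}. Then $e_m,\zeta$ is a basis of $V_m$, so $m=2r+1$ is odd. Put
\[\fa=\fg_{r+1},\qquad\fl=\R X\oplus\fa,\qquad Y=\operatorname{span}(e_1,\dots,e_r),\]
so that $\fg=\fl\oplus Y$. The ideal $\fa$ is abelian. Hence $\fl$ is a subalgebra, and $[\fl,\fl]$ is spanned by the vectors $[X,e_i]\in e_{i+1}+\fg_{i+2}$ for $r<i<m$. Together with $X$, $e_{r+1}$ and $\zeta$, these vectors form a basis of $\fl$. Let $\chi$ be the linear form on $\fl$ that takes the value $2(-1)^r$ at $\zeta$ and vanishes on the rest of this basis. It is a homomorphism $(\fl,*)\to\R$, and $\chi(e_m)=0$.

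The map $(\ell,y)\mapsto\ell*y$ from $\fl\times Y$ to $\fg$ is a polynomial bijection with polynomial inverse. Indeed, its $V_k$-component is that of $\ell+y$ plus a polynomial in lower components.

\begin{definition}
If $g=\ell*y$ with $\ell\in\fl$ and $y\in Y$, we call $y(g)=y$ the \emph{state} of $g$ and $\Phi(g)=\chi(\ell)$ its \emph{cost}. In this section $y_1,\dots,y_r$ denote the coordinates of $y$ in the basis $e_1,\dots,e_r$.
\end{definition}

The state depends only on the image of $g$ in $N/\fa$, and $y_1(g)$ is the $e_1$-coordinate of $\bar g$ in the basis $X,e_1$. For $g,v\in N$ we have
\begin{equation}\label{eq:cocycle}
y(gv)=y(y(g)*v),\qquad\Phi(gv)-\Phi(g)=\Phi(y(g)*v).
\end{equation}
As $\lambda\to\infty$, the maps $\delta_{1/\lambda}\circ y\circ\delta_\lambda$ and $\lambda^{-m}\Phi\circ\delta_\lambda$ converge locally uniformly. Their limits are the state and cost defined in the same way in $N_\infty$, with $\chi(\ell)$ replaced by the value of $\chi$ on the $V_m$-component of $\ell$. We denote the limiting cost by $\Phi_\infty$.

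\begin{lemma}\label{lem:ode}
Along a horizontal path in $N_\infty$ with velocity $uX+ve_1$ and any starting point,
\[y_1'=v,\qquad y_{i+1}'=-uy_i\quad(1\le i<r),\qquad\Phi_\infty'=uy_r^2.\]
\end{lemma}
\begin{proof}
Write the path as $\ell*_\infty y$. In the graded algebra $Y$ is abelian, so by Lemma \ref{lem:vergne} the left logarithmic derivative of $\ell$ is
\[\Ad_y(uX+ve_1-y')=u\Big(X-\sum_{i=1}^ry_ie_{i+1}+\tfrac12(-1)^ry_r^2\zeta\Big)+ve_1-y'.\]
Its $Y$-component must vanish, and its $\zeta$-component gives $\Phi_\infty'$.
\end{proof}

For $r=2$ and $u=1$ this is Fuller's problem from optimal control. Note that $u\ge0$ whenever the velocity lies in $E$.

The next two lemmas bound the cost from above and from below. Call $g$ \emph{$R$-close} if $\sz(y(g))\le R$. By cocompactness, each $\tau X$ can be moved into $K$ by right multiplication by a bounded element. Multiplying further by a bounded power of a letter of $A$, we find a constant $R_1$ and $R_1$-close elements $k_\tau\in K$, for $\tau\in\Z$, with $p(k_\tau)=\tau$.

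\begin{lemma}\label{lem:upper}
There is a constant $C_1$ with the following property. For each $R$ there is $C(R)$ such that, if $g,g'\in K$ are $R$-close and $n=p(g')-p(g)\ge C(R)$, then some positive word $v$ satisfies $gv\equiv g'$ modulo $\fa$ and
\[\Phi(gv)-\Phi(g)\le C_1n+C(R).\]
\end{lemma}
\begin{proof}
An element of $N_\infty/\fa$ is determined by its $X$-coordinate and its state. Consider paths with $u=1$, with $|v|$ small, and with duration near $1$. After reparametrization they have velocity in $E$. By Lemma \ref{lem:ode}, the final state is an invertible linear function of the first $r$ moments of $v$, and these moments can be prescribed freely near $0$. Hence $X$ is an interior point of the set $\Sigma$ for the image of $K$ in $N/\fa$.

For fixed $R$, the image of $\nu_n(g^{-1}g')$ modulo $\fa$ tends to $X$ as $n\to\infty$. By Lemma \ref{lem:interior} there is therefore an integer $T(R)\ge1$ such that $g$ can be joined to $g'$ modulo $\fa$ by a positive word whenever $n\ge T(R)$.

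We may assume $R\ge R_1$. For large $n$, join $g$ to $g'$ modulo $\fa$ through a sequence of elements $k_\tau$. Let the first and last pieces have length $T(R)$, and let all the others have length between $T(R_1)$ and $2T(R_1)$. By \eqref{eq:cocycle}, the first and last pieces change the cost by an amount bounded in terms of $R$. Each of the others changes it by an amount bounded independently of $R$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all sufficiently large $R$ there is $C'(R)$ with the following property. Let $v$ be a positive word of length $n$. Suppose that $g$ and $gv$ are $R$-close, and that $gv(i)$ is not $R$-close for $0<i<n$. Then
\[\Phi(gv)-\Phi(g)\ge(C_1+1)n-C'(R).\]
\end{lemma}
\begin{proof}
We first work in $N_\infty$. Consider the horizontal paths of duration $\eta$, with velocity in $E$, that start at a point of $Y$ of size $1$. They form a compact set. Choose $\eta>0$ so small that the state has size at least $2/3$ all along each of them.

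The increment of $\Phi_\infty$ along such a path is non-negative. Suppose that it is zero, and let $Z$ be the set of times where $u>0$. Then $y_r=0$ almost everywhere on $Z$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set, so Lemma \ref{lem:ode} shows successively that $y_{r-1},\dots,y_1$ vanish almost everywhere on $Z$. As the state is never zero, $Z$ is a null set. The velocity is therefore a positive multiple of $e_1$, and $y_1^m$ strictly increases because $m$ is odd. By compactness there are $\varepsilon,c>0$ such that $\Phi_\infty+\varepsilon y_1^m$ increases by at least $2c$ along each of our paths.

Put $\Psi=\Phi+\varepsilon y_1^m$. Suppose that the state of $g_0$ has size $Q$, and that $w$ is a positive word of length $\lceil\eta Q\rceil$. If $Q$ is large enough, then
\begin{equation}\label{eq:window}
\sz(y(g_0w(i)))>Q/2\ \text{ for all }i,\qquad\Psi(g_0w)-\Psi(g_0)\ge cQ^m.
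\end{equation}
Indeed, by \eqref{eq:cocycle} we may take $g_0\in Y$. A sequence of counterexamples with $Q\to\infty$, rescaled by $\delta_{1/Q}$, would then have a subsequence converging to one of the paths above, by Lemma \ref{lem:approx}.

Take $R$ so large that for $Q\ge R$ we have both \eqref{eq:window} and $cQ^m\ge(C_1+1)\lceil\eta Q\rceil$. After the first letter of $v$, cut off successive blocks of length $\lceil\eta Q\rceil$, where $Q$ is the size of the state at the start of the block. Stop when the next block would reach the end of $v$. Each block increases $\Psi$ by at least $C_1+1$ times its length. When we stop we have $Q<2R$, by \eqref{eq:window} and because $gv$ is $R$-close. So the first letter and the final remainder have lengths, and effects on $\Psi$, that are bounded in terms of $R$. Finally, $\Psi-\Phi$ is bounded in terms of $R$ at $g$ and at $gv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
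For large $\tau$, Lemma \ref{lem:upper} provides positive words congruent to $k_\tau$ modulo $\fa$. They all have length $\tau$, so there are finitely many. Call those of least cost \emph{optimal}.

We claim that the prefixes of optimal words have uniformly bounded states. Fix $R\ge R_1$ as in Lemma \ref{lem:lower}. An optimal word begins and ends at $R$-close elements. Consider the subword between two consecutive $R$-close prefixes, and let $n$ be its length. If $n\ge C(R)$, we can replace it by the word given by Lemma \ref{lem:upper}. This changes neither the endpoint modulo $\fa$ nor, by \eqref{eq:cocycle}, the cost contributed by the rest of the word. Optimality gives
\[(C_1+1)n-C'(R)\le C_1n+C(R).\]
Thus $n$ is bounded, and the claim follows from \eqref{eq:cocycle}.

By K\"onig's lemma there is an infinite positive word $\rho_X$, each of whose prefixes is a prefix of an optimal word. Let $w$ be any geodesic word for the element $\rho_X(n)$. It is positive, and substituting it for $\rho_X(n)$ in an optimal word gives another optimal word. So the prefixes of $w$ have bounded states. Hence all geodesics from $1$ to points of $\rho_X$ project into one bounded neighbourhood of the line $\R X$ in $V_1$.

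Now let $X$ vary over the relative interior of $E$. If $X'\ne X$, the projection of $\rho_{X'}$ goes to infinity within a bounded distance of the different line $\R X'$. So $\rho_{X'}$ is not dominated by $\rho_X$, and Lemma \ref{lem:dominate} completes the proof.
\end{proof}

\section{Slopes of horofunctions}\label{sec:slopes}

We now turn to the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a nilpotent group with a finite symmetric generating set $S$. Suppose that $b_1(G)\le2$ or that $G$ is abelian-by-cyclic. Then $\partial(G,S)$ is countable if $G$ is virtually abelian, and has the cardinality of the continuum otherwise.
\end{theorem}

It remains to treat filiform and abelian-by-cyclic groups. We take a long positive word ending in a power of $a$, append a power of $b$, and ask how much slack is created by then multiplying by $a^{-j}$. The main point is that a slightly longer power of $b$ creates only slightly more slack.

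\subsection{An intermediate value criterion}
Let $G$ be finitely generated nilpotent, and let $E,p,a,b$ be as in Section \ref{sec:edges}. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. Suppose that we are given a sequence of positive words $g_{t,n}$ for each $t\in[0,1]$. Define
\[f_t(j)=\lim_{n\to\mathcal U}\slk(g_{t,n}a^{-j})\in[0,2j],\qquad\sigma(t)=\limsup_{j\to\infty}\frac{f_t(j)}j.\]

\begin{lemma}\label{lem:ivt}
Suppose that $\sigma(0)=0<\sigma(1)$, and that for some constant $C$
\begin{equation}\label{eq:nojump}
\sigma(t')\le\sigma(t)+C(t'-t)\quad\text{whenever }t<t'.
\end{equation}
Then $\partial(G,S)$ has the cardinality of the continuum.
\end{lemma}
\begin{proof}
Let $h^t$ be the pointwise limit of $h_{g_{t,n}}$ along $\mathcal U$. Then $h^t(a^{-j})=f_t(j)-j$, so $h^t$ determines $\sigma(t)$. Only countably many functions have the form $h_u$, so it is enough to show that $\sigma$ takes every value $\theta\in(0,\sigma(1))$. Let $t_0=\sup\{t\mid\sigma(t)\le\theta\}$. Approaching $t_0$ from the left in \eqref{eq:nojump} gives $\sigma(t_0)\le\theta$, so $t_0<1$. Approaching it from the right gives $\sigma(t_0)\ge\theta$.
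\end{proof}

\subsection{Correcting endpoints}
\begin{definition}
A horizontal path $\gamma$ in $N_\infty$ with piecewise constant velocity is \emph{flexible} if, for each $1\le j<s$, the space $\fg_{j+1}$ is spanned by the tangent vectors of the curves $t\mapsto\Ad_{\gamma(t)}d$, for $d\in V_j$.
\end{definition}

For $j=1$ this says that $\gamma$ is not abnormal in the sense of sub-Riemannian geometry. The remaining conditions let us correct the endpoint of a word exactly.

\begin{lemma}\label{lem:correct}
Let $\gamma$ be flexible and let $M>0$. There is a constant $C$ with the following property. Suppose that words $w_n$ converge to $\gamma$ at scale $n$, and that $u_n\in G$ satisfy $\|\nu_n(u_n)\|\le M/n$ for large $n$. Then for large $n$ the element $u_nw_n$ is represented by a word obtained from $w_n$ by inserting at most $C$ letters.
\end{lemma}
\begin{proof}
We prove the conclusion under the hypothesis
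\[u_n\in G_j,\qquad\|\nu_n(u_n)\|\le Mn^{-j},\]
by downward induction on $j$. All constants depend only on $G$, $S$, $\gamma$ and $M$, and all statements are for large $n$. The case $j=s+1$ holds because $G_{s+1}$ is finite.

Let $j\le s$. The $V_j$-component of $u_n$ has norm at most $M$. So $u_n=u'_nc$, where $u'_n\in G_{j+1}$ and $c$ lies in a fixed finite subset of $G_j$. We insert $c$ at the start of $w_n$. After enlarging $M$, we may thus assume that $u_n\in G_{j+1}$, with the same bound $Mn^{-j}$. This finishes the case $j=s$.

For $j<s$, let $q=\dim\fg_{j+1}$. By flexibility we can choose $c_1,\dots,c_q\in G_j$, with $V_j$-components $d_i$, and times $t_i$ interior to segments of $\gamma$, as follows: writing $F_i(t)=\Ad_{\gamma(t)}d_i$, the vectors $F_i'(t_i)$ form a basis of $\fg_{j+1}$. Define
\[F_{i,n}(k/n)=n^j\nu_n\big(w_n(k)\,c_i\,w_n(k)^{-1}\big)\in d_i+\fg_{j+1},\]
and interpolate linearly. This vector is the image of $n^j\nu_n(c_i)=d_i+O(1/n)$ under the adjoint action of $\nu_n(w_n(k))$ in $(\fg,*_n)$. Hence the functions $F_{i,n}$ are uniformly Lipschitz and converge uniformly to $F_i$.

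It follows that the maps
\[H_n(\tau_1,\dots,\tau_q)=\sum_{i=1}^q\big(F_{i,n}(t_i+\tau_i)-F_{i,n}(t_i)\big)\in\fg_{j+1}\]
converge uniformly near $0\in\R^q$ to a local diffeomorphism sending $0$ to $0$. By stability of the Brouwer degree, their images contain a ball about $0$ of fixed radius. So there is a fixed integer $Q$ such that $QH_n(\tau)=n^j\nu_n(u_n)$ has a solution $\tau$.

Insert $c_i^Q$ at position $\lfloor(t_i+\tau_i)n\rfloor$ of $w_n$, and $c_i^{-Q}$ at position $\lfloor t_in\rfloor$, for each $i$. This multiplies $w_n$ on the left by the product $u''_n$ of the corresponding conjugates, taken in order of position. We have $u''_n\in G_{j+1}$, and
\[\nu_n(u''_n)=n^{-j}\big(QH_n(\tau)+O(1/n)\big)+O(n^{-2j})=\nu_n(u_n)+O(n^{-j-1}).\]
The new words still converge to $\gamma$, and the inductive hypothesis applies to $u_n(u''_n)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:flexible}
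Let $v_n=a^n$ for all $n$, or $v_n=a^nb^na^n$ for all $n$. Let $\gamma$ be the limit of $v_n$ at scale $n$, and let $\gamma_t$ be $\gamma$ followed by a segment of velocity $\bar b$ and duration $t$. Suppose that
\begin{enumerate}
\item $\gamma$ is flexible;
\item for each $t\in[0,1]$, no other horizontal path with velocity in $E$ has the same endpoint as $\gamma_t$;
\item there is $c>0$ with $\slk(v_nb^na^{-j})\ge cj-1$ for $1\le j\le n$.
\end{enumerate}
Then $\partial(G,S)$ has the cardinality of the continuum.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:ivt} to $g_{t,n}=v_nb^{\lfloor tn\rfloor}$. For $n\ge j$ the element $v_na^{-j}$ has slack $0$, so $\sigma(0)=0$. By (3), $\sigma(1)>0$.

To prove \eqref{eq:nojump}, fix $t<t'$ and $j$. Let $w_n$ be a geodesic word for $g_{t,n}a^{-j}$. It has $O(j)$ letters outside $A$. Every subsequential limit of $w_n$ at scale $n$ therefore has velocity in $E$, and by Lemma \ref{lem:approx} it ends at the endpoint $\xi_t$ of $\gamma_t$. By (2), $w_n$ converges to $\gamma_t$. In particular, suitable prefixes of $w_n$ converge to $\gamma$.

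For $0\le i\le j$ put
\[u_{i,n}=\big(g_{t',n}a^{-i}g_{t',n}^{-1}\big)\big(g_{t,n}a^ig_{t,n}^{-1}\big).\]
Then $u_{0,n}=1$ and
\begin{equation}\label{eq:transfer}
g_{t',n}a^{-j}=u_{j,n}\,w_n\,b^{\lfloor t'n\rfloor-\lfloor tn\rfloor}.
\end{equation}
As $n\to\infty$ we have $n\nu_n(u_{i,n})\to iD$, where $D=\Ad_{\xi_t}\bar a-\Ad_{\xi_{t'}}\bar a$. Moreover $\|D\|\le C_0(t'-t)$, with $C_0$ independent of $t$ and $t'$.

Choose integers $0=i_0<\dots<i_k=j$ with gaps at most $1/(t'-t)$ and with $k\le2j(t'-t)+1$. For large $n$, each of the $k$ elements $u_{i_{l+1},n}u_{i_l,n}^{-1}$ has image under $\nu_n$ of norm at most $(C_0+1)/n$. Apply Lemma \ref{lem:correct} $k$ times in succession to the prefixes above, with $M=C_0+1$. This is legitimate because each application preserves convergence to $\gamma$. We obtain $|u_{j,n}w_n|\le|w_n|+Ck$ for large $n$, where $C$ does not depend on $t$, $t'$ or $j$. Since $p(u_{j,n})=0$, equation \eqref{eq:transfer} gives
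\[f_{t'}(j)\le f_t(j)+C\big(2j(t'-t)+1\big).\]
Dividing by $j$ and letting $j\to\infty$ proves \eqref{eq:nojump}.
\end{proof}

\subsection{Filiform and abelian-by-cyclic groups}
Call $X\in V_1$ \emph{regular} if $[X,V_i]_\infty=V_{i+1}$ for all $i\ge1$.

\begin{proposition}\label{prop:regular}
Let $G$ be a finitely generated nilpotent group that is not virtually abelian. If $P$ has a regular vertex, then $\partial(G,S)$ has the cardinality of the continuum.
\end{proposition}
\begin{proof}
Let $\bar a$ be a regular vertex and $E=[\bar a,\bar b]$ a non-commuting edge. We check the hypotheses of Proposition \ref{prop:flexible} for $v_n=a^n$. The tangent vectors of the curves $t\mapsto\Ad_{t\bar a}d$, for $d\in V_j$, span $\sum_{k\ge1}\operatorname{ad}_{\bar a}^kV_j=\fg_{j+1}$. This gives (1).

Use coordinates $x\bar a+y\bar b$ on the plane spanned by $E$. A path with velocity in $E$ and the same endpoint as $\gamma_t$ projects to a monotone path from $(0,0)$ to $(1,t)$. The $V_2$-component of its endpoint determines $\int(1-x)\,dy$, which must therefore be $0$. So $y$ increases only when $x=1$, and the path is $\gamma_t$. This gives (2), and (3) is Lemma \ref{lem:area}.
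\end{proof}

\begin{proposition}\label{prop:filiform}
If $G$ is filiform, then $\partial(G,S)$ has the cardinality of the continuum.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:regular} we may assume that no vertex of $P$ is regular. A non-zero vector of $V_1$ fails to be regular exactly when it centralizes some $V_i$ with $2\le i<s$ in the graded algebra. Each of these centralizers is a line. In particular $s\ge3$, and we apply Lemma \ref{lem:vergne} with $m=s$. For $i\le s-2$ the centralizer is $\R e_1$. Since the vertices span $V_1$, we must have $s\ge4$, and the centralizer of $V_{s-1}$ must be a different line. Thus $\zeta\ne0$, and $s$ is odd and at least $5$.

The polygon $P$ is now a parallelogram with its vertices on these two lines. Choose an edge $E=[\bar a,\bar b]$ with $\bar b\in\R e_1$. In Lemma \ref{lem:vergne} we may take $e_1=\bar b$ and $X=\bar a$. Then $e_s=0$, and $\zeta$ spans $V_s$. We check the hypotheses of Proposition \ref{prop:flexible} for $v_n=a^nb^na^n$.

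(1) On the first segment of $\gamma$, the tangent vectors of $t\mapsto\Ad_{\gamma(t)}e_j$ span the same space as $e_{j+1},\dots,e_{s-1}$. If $j<s-1$, those on the third segment span the image of this space under $\Ad_{\bar a}\Ad_{\bar b}$, which contains $e_{s-1}+\zeta$. If $j=s-1$, the tangent vector on the second segment is $\zeta$. So $\gamma$ is flexible.

(2) Modulo terms of degree at least $5$, the vectors $e_1,\dots,e_4$ span an abelian ideal. In this quotient, the endpoint of a horizontal path with projection $x\bar a+y\bar b$ is
\[\Big(\sum_{i=0}^3e_{i+1}\int\frac{x^i}{i!}\,dy\Big)*_\infty(x_{\mathrm{end}}\,\bar a).\]
So $\int\varphi(x)\,dy$ is a polynomial function of the endpoint, for every polynomial $\varphi$ of degree at most $3$. A path with velocity in $E$ and the same endpoint as $\gamma_t$ has monotone projection ending at $(2,1+t)$, and satisfies
\[\int(x-1)^2(2-x)\,dy=0,\qquad\int(2-x)\,dy=1.\]
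The first equation shows that $y$ increases only when $x=1$ or $x=2$. The second shows that it increases by $1$ when $x=1$. Hence the path is $\gamma_t$.

(3) Put $\varphi(x)=(x-1)^2(2-j/n-x)$. Along the path of the word $v_nb^na^{-j}$ at scale $n$ we have $\int\varphi\,dy=-j/n$. Let $w$ be a geodesic word for the same element, and let $k$ be its slack. By Lemma \ref{lem:approx}, the integral along $\gamma_{w,n}$ is $-j/n+O(1/n)$.

On the other hand, $w$ has $O(k)$ letters outside $A$, and the letters in $A$ decrease neither $x$ nor $y$. So along $\gamma_{w,n}$ we have $x\le2-j/n+O(k/n)$, and hence $\varphi\ge-O(k/n)$. The letters in $A$ therefore contribute at least $-O(k/n)$ to the integral, and the other letters contribute $O(k/n)$. It follows that $j=O(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The virtually abelian case is Proposition \ref{prop:va}. Suppose that $G$ is not virtually abelian, so that $b_1(G)\ge2$. If $b_1(G)=2$ then $G$ is wide or filiform, and we apply Theorem \ref{thm:wide} or Proposition \ref{prop:filiform}.

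If $G$ is abelian-by-cyclic then $\fg$ has an abelian ideal of codimension $1$, which contains $\fg_2$. Every $X$ outside this ideal satisfies $[X,\fg_i]=\fg_{i+1}$ for all $i$. Some vertex of $P$ lies outside the ideal and is therefore regular, so Proposition \ref{prop:regular} applies.
\end{proof}

\section{Generating sets in general position}\label{sec:general}

Since $P$ always has a non-commuting edge, Theorem \ref{C} is a consequence of the following.

\begin{theorem}\label{thm:general}
Let $G$ be a finitely generated nilpotent group, and let $a,b\in S$ map to the endpoints of a non-commuting edge $E$ of $P$. Let $\kappa\ge2$ be the nilpotency class of $\langle a,b\rangle$ modulo torsion.
\begin{enumerate}
\item If $\kappa=2$, then $\partial(G,S)$ has the cardinality of the continuum.
\item If $\kappa\ge3$ and no other element of $S$ maps into $E$, then $(G,S)$ has a continuum of Busemann points.
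\end{enumerate}
\end{theorem}

Here the relevant paths need not be flexible. In the first case we place the correction in a separate power of $a$, in front of the unknown geodesic. In the second we use integrality to build rays whose prefixes are the only geodesic words for their endpoints.

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
All identities will be modulo the torsion subgroup of $G$, which affects slack by a bounded amount. Put $z=aba^{-1}b^{-1}$. It commutes with $a$ and $b$, and $a^ib^k=z^{ik}b^ka^i$. Given integers $l$ and $D\ge1$, write $l=qD+r$ with $0\le r<D$. Then $z^la^D=b^{-q}a^{D-r}b^{-1}a^rb^{q+1}$, and so
\begin{equation}\label{eq:heis}
\slk(z^la^D)\le2|l|/D+O(1).
\end{equation}

We apply Lemma \ref{lem:ivt} to $g_{t,n}=a^{n+B}b^B$, where $B=\lfloor tn\rfloor$. We have
\[g_{t,n}a^{-j}=z^{jB}a^{n+B-j}b^B,\]
so \eqref{eq:heis} gives $\sigma(t)\le2t$. In particular $\sigma(0)=0$, and \eqref{eq:nojump} holds for $t=0$ with $C=2$. Lemma \ref{lem:area} gives $\sigma(1)>0$.

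Now let $0<t<t'$ and $B'=\lfloor t'n\rfloor$. Given $j'$, put $j=\lceil j't'/t\rceil$. Then
\[g_{t',n}a^{-j'}=(z^la^D)\,(g_{t,n}a^{-j})\,b^{B'-B},\]
where $l=j'B'-jB$ and $D=B'-B+j-j'$. As $n\to\infty$, the ratio $|l|/D$ tends to $|j't'-jt|/(t'-t)\le t/(t'-t)$. By \eqref{eq:heis} and subadditivity, $f_{t'}(j')-f_t(j)$ is bounded above independently of $j'$. Therefore
\[\sigma(t')\le\frac{t'}t\sigma(t)\le\sigma(t)+2(t'-t),\]
as required.
\end{proof}

For the second part, fix $\alpha\in\R$. Call a non-decreasing tuple $(t_1,\dots,t_k)$ of non-negative integers \emph{rigid} if no other such $k$-tuple gives the same values of
\begin{equation}\label{eq:sums}
\sum_{i=1}^kt_i\qquad\text{and}\qquad\sum_{i=1}^k\big(t_i+(i-1)\alpha\big)^2.
\end{equation}
The empty tuple is rigid.

\begin{lemma}\label{lem:rigid}
If $(t_1,\dots,t_{k-1})$ is rigid, then so is $(t_1,\dots,t_{k-1},T)$ for all large $T$.
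\end{lemma}
\begin{proof}
Implied constants may depend on $\alpha$, $k$ and $t_1,\dots,t_{k-1}$. Suppose that $(t'_1,\dots,t'_k)$ gives the same two sums. Then $\sum t'_i=T+O(1)$ and $\sum(t'_i)^2=T^2+O(T)$. Since $t'_k\sum t'_i\ge\sum(t'_i)^2$, we get $t'_k\ge T-O(1)$. Hence $t'_k=T+O(1)$, and $t'_i=O(1)$ for $i<k$. The second sum in \eqref{eq:sums} now gives $(t'_k-T)(2T+O(1))=O(1)$. As $t'_k-T$ is an integer, it vanishes for large $T$. The remaining entries agree by rigidity of $(t_1,\dots,t_{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
The Lie algebra of $\langle a,b\rangle$ has a four-dimensional quotient of class $3$. This is the Engel algebra, which has an abelian ideal of dimension $3$. Exchanging $a$ and $b$ if necessary, we assume that $a$ maps outside this ideal. The corresponding Lie group can be written as the set of pairs $(x,\mu)$, where $x\in\R$ and $\mu$ is a linear form on polynomials of degree at most $2$, with
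\[(x,\mu)(x',\mu')=(x+x',\mu+\mu'_x),\qquad\mu'_x(\varphi)=\mu'\big(\varphi(x+\cdot)\big).\]
We choose the coordinates so that $a$ maps to $(1,0)$. Then $b$ maps to some $(\alpha,\mu)$, and $\mu(1)\ne0$ because $a$ and $b$ generate the Lie algebra.

Positive words are now words in $a$ and $b$. Let $w$ be one with $k$ occurrences of $b$, and let $t_i$ be the number of letters $a$ before the $i$th of them. The second coordinate of the image of $w$ is $\sum_i\mu_{x_i}$, where $x_i=t_i+(i-1)\alpha$. Evaluating it on the monomials of degrees $0$, $1$ and $2$ recovers $k$, $\sum x_i$ and $\sum x_i^2$. So the element $w$ determines $k$ and the sums \eqref{eq:sums}. It also determines the length of the word. If $(t_1,\dots,t_k)$ is rigid, it follows that $w$ is the only positive word, and hence the only geodesic word, for its element.

By Lemma \ref{lem:rigid} there is a continuum of strictly increasing sequences $(t_i)$ whose initial segments are all rigid. They give distinct geodesic rays
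\[a^{t_1}b\,a^{t_2-t_1}b\,a^{t_3-t_2}b\cdots.\]
Every geodesic from $1$ to a point of such a ray runs along the ray. So none of these rays is dominated by another, and Lemma \ref{lem:dominate} applies.
\end{proof}

\end{document}
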